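\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\diamond}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
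\newcommand{\BB}{\overline{B}}
\newcommand{\sh}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Quantum frame bundles, jets and cotwists of smooth differential calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a differential calculus on a possibly noncommutative algebra $B$ is Koszul and has Poincar\'e duality in dimension $n$ if and only if it becomes the ordinary calculus in $n$ central coordinates over a faithfully flat extension of $B$. When curvature is allowed, such calculi are classified by the quantum principal bundles over $B$ for a single Hopf algebra $H_n$. Each of them has a faithfully flat Hopf algebroid of differential operators, and its jet bundles are associated to the principal bundle. If $B$ has countably infinite dimension, then the calculus, its jets and its Hopf algebroid are a cotwist, in the base-changing sense of Han and Majid, of those of classical affine space. As an application, we construct a variational bicomplex over every such calculus, with horizontal exactness, Euler--Lagrange forms and Noether's theorem.
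\end{abstract}
\maketitle

\begin{quote} 2020 Mathematics Subject Classification: 16T05, 16S37, 58B32, 58B34, 58A20\end{quote}

\section{Introduction}

How to do jet calculus over a noncommutative `coordinate algebra' $B$ is an old question, and it now has three partial answers. Majid and Sim\~ao \cite{MS1} construct jet bundles from a differential calculus $(\Omega,\extd)$ together with a flat bimodule connection obeying braid relations. Flood, Mantegazza and Winther \cite{FMW} define jet functors for any calculus, but without a product or Hopf structure. Han and Majid \cite{HM} obtain a jet Hopf algebroid for commutative $B$, and introduce a cotwist that deforms a Hopf algebroid together with its base. This last approach needs a cocycle as input, and it was not known which noncommutative geometries can be reached by a cotwist. For a general algebra with a calculus, Majid \cite{Ma26} lists as outstanding both the Hopf algebroid of differential operators and the forms on jet space that variational calculus requires. We solve these problems for the calculi that are Koszul and have Poincar\'e duality, which we call {\em smooth}. Examples include the usual calculi on noncommutative tori, lattices, the fuzzy sphere, the $q$-sphere and quantum planes, and the 3D calculus on $\mathbb{C}_q[SL_2]$.

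Classically, the theory rests on the fact that all manifolds of dimension $n$ are locally isomorphic. This is why jets and other natural bundles are associated to a frame bundle whose structure group depends only on $n$. In noncommutative geometry, a frame bundle has had to be postulated as extra data \cite{Ma99}. Our main observation is that the classical fact remains true if a local isomorphism is taken to be a differential graded bimodule which is induced from degree zero on both sides. For two smooth calculi of the same dimension, such bimodules are the modules over an algebra $\CL(\Omega,\Omega')$, and Theorem~\ref{thm:flat} shows that this algebra is faithfully flat over both bases. It is not clear from the definition that it is even nonzero.

The main results follow from this. First, a calculus is smooth of dimension $n$ if and only if $B$ has a faithfully flat extension $C$, with commuting derivations $D_j$ and central elements $x^i$, such that
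\[ \Omega\ot_B C\cong C\ot\Lambda(\extd x^1,\dots,\extd x^n),\qquad \extd f=\sum_j D_j(f)\,\extd x^j,\qquad D_jx^i=\delta^i_j,\]
see Theorem~\ref{thm:chart}. Second, there is one Hopf algebra $H_n$, the universal quantum group of affine transformations of $n$-space, such that smooth curved calculi of dimension $n$ on any algebra $B$ are the same as quantum principal $H_n$-bundles over $B$, see Theorem~\ref{thm:frame}. Third, $\CL(\Omega)=\CL(\Omega,\Omega)$ is a Hopf algebroid, faithfully flat over the algebra of differential operators of \cite{BB,BM}, and its comodule category depends only on $n$. Fourth, the cotwist of \cite{HM} is universal: by Theorem~\ref{thm:cotwist}, every smooth calculus on an algebra of countably infinite dimension is a cotwist of the de Rham calculus of affine space, and the same cocycle produces its Hopf algebroid and all of its jet bundles. The change of base in that cotwist is essential here.

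The closest earlier result is due to Raedschelders and Van den Bergh \cite{RV}. They proved, using highest weight categories, that the comodules over Manin's Hopf algebra \cite{Man} of a Koszul Artin--Schelter regular algebra depend only on the global dimension; see \cite{HNU} for the resulting cocycle twists. In our terms this is the case where $B$ is the ground field and there are no differentials, and it suggested the theorems above. Our proof is different. It is a small object argument controlled by a notion of depth, and it works over any base. The idea of comparing two objects through a connecting algebra is that of Bichon's cogroupoids \cite{Bic}. The Hopf algebroid $\CL(\Omega)$ is a variant of the one that Ghobadi \cite{Gho} presents by generators and relations for pivotal calculi, and in the classical case it is a free analogue of the Hopf algebroid of Connes and Moscovici \cite{CM}.

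In Section~\ref{secjet} we apply the theory to jets and to variational calculus, which in the jet approach had been carried out for lattices \cite{MS2}. We mention two limitations. The algebra $\CL(\Omega)$ is larger than the usual algebra of differential operators even when $B$ is commutative, although the jet bundles have the usual size. Also, calculi that are not smooth are not treated, and by Theorem~\ref{thm:chart} they have no coordinates in the above sense.

\section{Preliminaries}

In this section, we fix notation and state the results that we quote. Algebras are unital and nonzero over a field $k$ of any characteristic. Commutators, opposite algebras and duals of graded objects carry the Koszul signs. We write $\Hom_{B-}$ and $\Hom_{-B}$ for left and right module maps. Monoidal functors are strong and $k$-linear.

\subsection{Hopf algebroids and cotwists}\label{secpreH}

We use the conventions of \cite{HM}. For a left bialgebroid $\CL$ over $B$, the source and target maps are written $b\mapsto b$ and $b\mapsto\bar b$, and $\di_B$ is the tensor product with relations $\bar bX\di m=X\di bm$. It is a {\em Hopf algebroid} if the maps
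\begin{equation}\label{galois} \lambda(X\ot_{\BB}Y)=X_{(1)}\di X_{(2)}Y,\qquad \mu(X\ot_BY)=X_{(1)}Y\di X_{(2)}\end{equation}
are bijective. For $B=k$ this means a Hopf algebra with bijective antipode. By \cite[Thm~5.1]{Sch98}, bialgebroid structures on a $B\ot\BB$-ring correspond to monoidal structures on its left modules for which the forgetful functor to $B$-bimodules is strict monoidal, and then $\Delta(X)=X\cdot(1\ot1)$.

Left comodules $M$ over the coring $\CL$ are $B$-bimodules, with $mb=\eps(m_{(-1)}b)m_{(0)}$, and form a monoidal category ${}^\CL\CM$ under $\ot_B$. A {\em left 2-cocycle} is a map $\Gamma:\CL\ot_{\BB}\CL\to B$ such that $\Gamma(\bar bX,Y)=\Gamma(X,Y)b$, $\Gamma(1,X)=\eps(X)=\Gamma(X,1)$ and
\[\Gamma(X,\Gamma(Y_{(1)},Z_{(1)})Y_{(2)}Z_{(2)})=\Gamma(\Gamma(X_{(1)},Y_{(1)})X_{(2)}Y_{(2)},Z).\]
The maps
\begin{equation}\label{sharp} M\ot N\to M\ot_BN,\qquad m\ot n\mapsto\Gamma(m_{(-1)},n_{(-1)})m_{(0)}\ot n_{(0)}\end{equation}
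then define a new algebra $B^\Gamma$ on the vector space $B$, a $B^\Gamma$-bimodule structure on each comodule, and a new algebra $A^\Gamma$ for each comodule algebra $A$. The cocycle is {\em invertible} if the induced maps $\Gamma^\#:M\ot_{B^\Gamma}N\to M\ot_BN$ are bijective. In that case, if $\CL$ is a Hopf algebroid, there is a Hopf algebroid $\CL^\Gamma$ over $B^\Gamma$ and a monoidal equivalence ${}^\CL\CM\simeq{}^{\CL^\Gamma}\CM$, which is the identity on vector spaces and has tensor structure $\Gamma^\#$ \cite[Thm~3.10, Lemma~3.11]{HM}.

\subsection{Quantum principal bundles}\label{secpreP}

Let $H$ be a Hopf algebra with bijective antipode. A {\em principal $H$-bundle} over $B$ is a right comodule algebra $P$ with $P^{{\rm co}H}=B$, faithfully flat over $B$ on both sides, for which $P\ot_BP\to P\ot H$, $p\ot q\mapsto p_{(0)}q\ot p_{(1)}$ is bijective. We use the following standard facts \cite{Schn,Sch04}. The comodule $P$ is injective. The cotensor product $F_P(V)=P\,\square_HV$ is an exact faithful monoidal functor from left $H$-comodules to $B$-bimodules which preserves direct sums. Multiplication gives isomorphisms
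\begin{equation}\label{assoc} P\ot_BF_P(V)\cong P\ot V\cong F_P(V)\ot_BP.\end{equation}
Finally, a colinear map of $B$-rings between two principal bundles is an isomorphism.

\subsection{Smooth calculi}

A {\em curved calculus} on $B$ is a graded algebra $\Omega=\bigoplus_{p\ge0}\Omega^p$ with $\Omega^0=B$, a graded derivation $\extd$ of degree one, and an element $h\in\Omega^2$ such that $\extd^2=[h,\ ]$ and $\extd h=0$. It is a {\em calculus} if $h=0$. We do not require $\Omega$ to be generated by $B$ and $\extd B$. As in \cite{Pos}, we adjoin an element $\theta$ of degree one,
\[\hat\Omega=\Omega\oplus\theta\Omega,\qquad [\theta,\xi]=\extd\xi,\qquad\theta^2=h.\]
Two curved calculi on $B$ are {\em equivalent} if they are isomorphic over $B$ after a substitution $\theta\mapsto\theta+\beta$ with $\beta\in\Omega^1$.

\begin{definition}\label{def:smooth}
A curved calculus is {\em smooth of dimension $n\geq1$} if each $\Omega^p$ is finitely generated projective as a left and as a right $B$-module, and the following hold.
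\begin{itemize}
\item[(i)] (Poincar\'e duality) $\Omega^p=0$ for $p>n$, the bimodule $\omega=\Omega^n$ is invertible, and the product gives isomorphisms from $\Omega^p$ to $\Hom_{B-}(\Omega^{n-p},\omega)$ and to $\Hom_{-B}(\Omega^{n-p},\omega)$.
\item[(ii)] (Koszul property) For each $j\ge1$, the bar complex ${\rm Bar}_j(\Omega)$, whose term in degree $i$ is the sum of $\Omega^{a_1}\ot_B\cdots\ot_B\Omega^{a_i}$ over positive $a_1+\cdots+a_i=j$, has homology only in degree $i=j$.
\end{itemize}
\end{definition}

Condition (i) is essentially the integrability condition of \cite{BS}, and (ii) corresponds to the vanishing of the Spencer $\delta$-cohomology of \cite{FMW}. The homology in (ii) is the bimodule $\Omega^j_S\subseteq(\Omega^1)^{\ot_Bj}$ of symmetric forms of \cite{MS1}, the joint kernel of the adjacent products. The definition is unchanged on passing to opposite algebras, so every statement about left modules below has a mirror image.

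\begin{example}
(i) The de Rham algebra of a smooth affine variety or a compact manifold of pure dimension $n$ is smooth. So is the Grassmann algebra $\Lambda=\Lambda(e^1,\dots,e^n)$, with $B=k$ and $\extd=0$, which will be our model.

(ii) Suppose that $\Omega$ has a connected graded subalgebra $\Lambda'$ which is Koszul and Frobenius with top degree $n$, and that the products $B\ot\Lambda'\to\Omega\leftarrow\Lambda'\ot B$ are bijective. Then $\Omega$ is smooth, since its bar complexes and pairings are obtained from those of $\Lambda'$ by tensoring with $B$. With $\Lambda'$ a Grassmann or $q$-Grassmann algebra, this covers noncommutative tori, lattices, quantum planes, and the 3D calculi on the fuzzy sphere and on $\mathbb{C}_q[SL_2]$, as described in \cite{BM}.

(iii) The 2D calculus on the standard $q$-sphere is smooth. As a graded algebra, it is the image of a $q$-Grassmann algebra under the exact monoidal functor $F_P$ of the $q$-Hopf fibration.
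\end{example}

Let $\Omega$ be smooth. A graded left $\Omega$-module $M$ is {\em induced} if the product $\Omega\ot_BM^0\to M$ is bijective. For a left $B$-module $Y$, the {\em coinduced} module $I(Y)$ is given by $I(Y)^p=\Hom_{B-}(\Omega^{n-p},Y)$ and $(\xi f)(\eta)=f(\eta\xi)$. For every graded module $N$, taking the component of degree $n$ gives
\begin{equation}\label{coind}\Hom_\Omega(N,I(Y))\cong\Hom_{B-}(N^n,Y).\end{equation}

\begin{lemma}\label{lem:frob}
A graded module is induced if and only if it is coinduced.
\end{lemma}
\begin{proof}
The map $\Omega\ot_BX\to I(\omega\ot_BX)$, $\xi\ot x\mapsto(\eta\mapsto\eta\xi\ot x)$ is $\Omega$-linear. It is bijective by Poincar\'e duality, because $\Omega^{n-p}$ is finitely generated projective. Since $\omega$ is invertible, every $Y$ is of the form $\omega\ot_BX$.
\end{proof}

\section{The Hopf algebroid of a smooth calculus}

In this section, $\Omega,\Omega',\Omega''$ are smooth curved calculi of the same dimension $n$ on algebras $B,B',B''$. We construct the algebra connecting two of them and prove that it is faithfully flat.

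\subsection{\'Etale bimodules}

\begin{definition}
A {\em dg bimodule} over $(\Omega,\Omega')$ is a graded bimodule $M$ with a map $\nabla$ of degree one which obeys the graded Leibniz rule for both actions and satisfies $\nabla^2m=hm-mh'$. It is {\em \'etale} if it is induced on both sides,
\[\Omega\ot_BM^0\cong M\cong M^0\ot_{B'}\Omega'.\]
We denote the category of \'etale bimodules by $\CE(\Omega,\Omega')$.
\end{definition}

For $\Omega=\Omega'$ a calculus, these are flat bimodule connections \cite{BM} on $M^0$ whose generalised braiding extends to all degrees and is invertible. A local diffeomorphism between manifolds gives an example, by pulling back forms. Since the $\Omega^p$ and $\Omega'^p$ are flat, $\CE(\Omega,\Omega')$ is closed under kernels, cokernels and direct sums, and the functor $M\mapsto M^0$ is exact and faithful.

\begin{lemma}\label{lem:closed}
Let $M\in\CE(\Omega,\Omega')$, $N\in\CE(\Omega',\Omega'')$ and $Q\in\CE(\Omega,\Omega'')$. The following dg bimodules are \'etale:
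\begin{itemize}
\item[(1)] $M\ot_{\Omega'}N$, with degree zero part $M^0\ot_{B'}N^0$;
\item[(2)] the graded maps $\uHom_{-\Omega''}(N,Q)$, with degree zero part $\Hom_{-B''}(N^0,Q^0)$, and likewise $\uHom_{\Omega-}(M,Q)$;
\item[(3)] the dual $M^\vee$ over $(\Omega',\Omega)$, where $(M^\vee)^p=\Hom_k(M^{n-p},k)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (1), we have $M\ot_{\Omega'}N=\Omega\ot_BM^0\ot_{B'}N^0=M^0\ot_{B'}N^0\ot_{B''}\Omega''$. For (2), as $N$ is right induced and $Q$ is left induced,
\[\uHom_{-\Omega''}(N,Q)=\Hom_{-B''}(N^0,\Omega\ot_BQ^0)=\Omega\ot_B\Hom_{-B''}(N^0,Q^0),\]
so this is left induced. As $Q$ is right coinduced and $N$ is left induced, its component of degree $p$ is also
\[\Hom_{-B''}(N^{n-p},Q^n)=\Hom_{-B'}(\Omega'^{\,n-p},\Hom_{-B''}(N^0,Q^n)).\]
Hence it is right coinduced, and Lemma~\ref{lem:frob} applies. For (3), the dual of an induced module on one side is a coinduced module on the other.
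\end{proof}

Morphisms $N\to M^\vee$ and $M\to N^\vee$ both correspond to closed pairings of total degree $n$ that are invariant under the two actions. Thus
\begin{equation}\label{pairing}\Hom(N,M^\vee)\cong\Hom(M,N^\vee)\end{equation}
for $M\in\CE(\Omega,\Omega')$ and $N\in\CE(\Omega',\Omega)$.

\subsection{Depth}

In this subsection, graded modules have finitely many nonzero components. We write $N\sh{j}^p=N^{p-j}$, regard $B$ as an $\Omega$-module in degree zero, and define
\[\depth N=\inf\{i+j\ |\ \Ext^i_\Omega(B\sh{j},N)\ne0\},\qquad \tau N=N/N^{>n},\]
where $\Ext$ is taken in graded left modules. Note that $\depth N\sh{j}=\depth N+j$.

\begin{lemma}\label{lem:depth}
\begin{itemize}
\item[(1)] If $0\to N'\to N\to N''\to0$ is exact, then
\begin{align*}\depth N&\geq\min(\depth N',\depth N''),\\ \depth N''&\geq\min(\depth N,\depth N'-1).\end{align*}
\item[(2)] If $N$ vanishes in degrees less than $m$, then $\depth N\geq m$.
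\item[(3)] $I(Y)$ has depth at least $n$. So does $\Omega\ot_BX$ for any nonnegatively graded $B$-module $X$.
\item[(4)] If $\depth N\ge n$, then $\depth\tau N\geq n$.
\item[(5)] If $N=\tau N$ and $\depth N\geq n$, then the canonical map $N\to I(N^n)$ is injective, and its cokernel has depth at least $n-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (1) is the long exact sequence of $\Ext$. For (2), by (1) we may assume that $N$ is concentrated in one degree $m'\geq m$. The bar resolution of $B$ is projective, and it shows that $\Ext^i_\Omega(B\sh j,N)$ is the cohomology of $\Hom_{B-}({\rm Bar}_{m'-j}(\Omega),N)$, where ${\rm Bar}_0=B$. By the Koszul property, ${\rm Bar}_{m'-j}(\Omega)$ is a bounded complex of projective modules which is exact except in its top degree. It therefore splits, and the cohomology vanishes unless $i=m'-j$.

For (3), the degree $n$ part of a projective resolution of $B\sh j$ is a projective resolution over $B$ of either $B$ or $0$. By \eqref{coind}, $\Ext^i_\Omega(B\sh j,I(Y))$ vanishes unless $(i,j)=(0,n)$. The second claim follows from Lemma~\ref{lem:frob}. Part (4) follows from (1), since $N^{>n}$ has depth at least $n+1$ by (2).

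For (5), the kernel vanishes in degree $n$. If it were nonzero, its top component would give a nonzero map $B\sh j\to N$ with $j<n$, contrary to the hypothesis. The bound for the cokernel follows from (1) and (3).
\end{proof}

\subsection{Free \'etale bimodules}

We call a dg bimodule {\em admissible} if it is concentrated in degrees $0,\dots,n$ and has depth at least $n$ both as a left $\Omega$-module and as a right $\Omega'$-module. We will make such a bimodule \'etale by alternately enlarging it on the two sides.

The forgetful functor from dg bimodules to graded $(\Omega,B')$-bimodules has a left adjoint $T$. Indeed, dg bimodules are the graded modules over $\hat R=R\oplus\theta R$, where $R=\Omega\ot\Omega'^{\,op}$ has curvature $h\ot1-1\ot h'$. Hence
\begin{equation}\label{T} T(X)=Y\oplus\nabla Y,\qquad Y=X\ot_{B'}\Omega'=\bigoplus_{p=0}^nX\ot_{B'}\Omega'^{\,p}.\end{equation}
Here $Y$ is a graded sub-bimodule, and $T(X)/Y$ is isomorphic to $Y\sh1$ as a left module and as a right module. In particular, $T$ is exact and the unit $X\to T(X)$ is injective.

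\begin{proposition}\label{prop:step}
Let $N$ be admissible, $I=I(N^n)$ and $C=I/N$. There is an admissible dg bimodule $N^+\supseteq N$, functorial in $N$, such that:
\begin{itemize}
\item[(1)] $N\subseteq I\subseteq N^+$ as graded left modules, and $N^+/N\cong\tau T(C)$ as dg bimodules;
\item[(2)] restriction $\Hom(N^+,M)\to\Hom(N,M)$ is bijective for all \'etale $M$;
\item[(3)] $N\mapsto N^+$ preserves short exact sequences of admissible bimodules.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:depth}(5), $N\to I$ is an injection of graded $(\Omega,B')$-bimodules, and $C$ has left depth at least $n-1$. Both $I$ and $C$ lie in degrees $0,\dots,n$. Let $\tilde N$ be the pushout of $N\leftarrow T(N)\to T(I)$ in dg bimodules, and put $N^+=\tau\tilde N$. Since $T(N)\to T(I)$ is injective, we have an exact sequence
\begin{equation}\label{seq1}0\to N\to\tilde N\to T(C)\to0.\end{equation}
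The composite $I\to T(I)\to\tilde N$ extends the inclusion of $N$ and induces the injection $C\to T(C)$ on quotients. So there is also an exact sequence of graded left modules
\begin{equation}\label{seq2}0\to I\to\tilde N\to T(C)/C\to0.\end{equation}
Applying $\tau$ gives (1).

We next show that $N^+$ is admissible. As a right module, $T(C)$ is an extension of $(C\ot_{B'}\Omega')\sh1$ by $C\ot_{B'}\Omega'$. Both have right depth at least $n$ by Lemma~\ref{lem:depth}(3). Hence so does $\tilde N$, by \eqref{seq1}. As a left module, $T(C)/C$ is an iterated extension of the modules
\[C\ot_{B'}\Omega'^{\,p}\quad(p\geq1),\qquad (C\ot_{B'}\Omega'^{\,p})\sh1\quad(p\ge0).\]
As $\Omega'^{\,p}$ is finitely generated projective, each of these is a direct summand of a finite sum of copies of $C\sh q$ with $q\geq1$. It therefore has left depth at least $(n-1)+1=n$. Hence so does $\tilde N$, by \eqref{seq2}. Now apply Lemma~\ref{lem:depth}(4) on both sides.

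For (2), $M$ vanishes above degree $n$. So a morphism $N^+\to M$ is a morphism $f:N\to M$ together with an $(\Omega,B')$-linear extension of $f$ to $I$. Since $M$ is left coinduced and $I^n=N^n$, there is exactly one such extension, by \eqref{coind}.

For (3), $N\mapsto I(N^n)$ is exact, so $N\mapsto C$ is exact on admissible bimodules by the snake lemma. The claim follows from (1), since $\tau T$ is exact.
\end{proof}

\begin{proposition}\label{prop:reflect}
Every admissible $N$ embeds in an \'etale bimodule $N_\infty$ such that $\Hom(N_\infty,M)\cong\Hom(N,M)$ for all \'etale $M$. The functor $N\mapsto N_\infty$ preserves short exact sequences of admissible bimodules.
\end{proposition}
\begin{proof}
Form $N=N_0\subseteq N_1\subseteq\cdots$ by applying Proposition~\ref{prop:step} and its mirror image alternately, and let $N_\infty$ be the union. By part (1) of that proposition and Lemma~\ref{lem:frob}, $N_\infty$ is an increasing union of induced left modules, and also of induced right modules. So it is \'etale. The other claims follow from parts (2) and (3).
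\end{proof}

A $(B,B')$-bimodule placed in degree $n$, with $\nabla=0$, is admissible by Lemma~\ref{lem:depth}(2). For a $(B,B')$-bimodule $X$, we place $\omega\ot_BX$ in degree $n$ and define $\BL(X)=(\omega\ot_BX)_\infty$. For \'etale $M$ we have $M^n=\omega\ot_BM^0$, so that
\begin{equation}\label{free}\Hom(\BL(X),M)\cong\Hom_{B,B'}(X,M^0).\end{equation}
We write $\BL=\BL(B\ot B')$. Thus $\Hom(\BL,M)\cong M^0$.

\begin{theorem}\label{thm:flat}
The functor $M\mapsto M^0$ identifies $\CE(\Omega,\Omega')$ with the left modules over an algebra $\CL(\Omega,\Omega')$. This algebra contains $K=B\ot\overline{B'}$ and is faithfully flat as a left and as a right $K$-module.
\end{theorem}
\begin{proof}
The functor $\Hom(\BL,\ )$ is exact and faithful and preserves direct sums, so $\BL$ is a small projective generator. This gives the first claim, where $\CL=\CL(\Omega,\Omega')=\BL^0$ is the algebra of natural linear endomorphisms of $M\mapsto M^0$. The two actions on $M^0$ give a map $K\to\CL$. By \eqref{free}, $\CL\ot_KX\cong\BL(X)^0$. By Proposition~\ref{prop:reflect}, this is exact in $X$ and nonzero when $X\neq0$. So $\CL$ is faithfully flat on the right, and in particular $K\to\CL$ is injective.

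Now let $Y$ be a right $K$-module, that is, a $(B',B)$-bimodule. Place it in degree $n$ and form $Y_\infty\in\CE(\Omega',\Omega)$. Writing $*$ for the linear dual and using \eqref{pairing}, we have natural isomorphisms
\[(Y\ot_K\CL)^*\cong\Hom_{B',B}(Y,(\BL^\vee)^n)\cong\Hom(Y_\infty,\BL^\vee)\cong\Hom(\BL,Y_\infty^\vee)\cong(Y_\infty^n)^*.\]
The last expression is exact in $Y$ and nonzero when $Y\ne0$. So $\CL$ is faithfully flat on the left.
\end{proof}

For a calculus $\Omega$, let $\CD(\Omega)$ be the algebra of differential operators of \cite{BB} and \cite[Ch.~6]{BM}. It is generated by $B$ and the vector fields, and its left modules are the left $B$-modules $E$ with a flat connection, that is, with a dg module structure on $\Omega\ot_BE$. Forgetting the right action on an \'etale bimodule gives a map $\CD(\Omega)\to\CL(\Omega,\Omega')$ when $\Omega'$ is also a calculus.

\begin{proposition}\label{prop:D}
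For smooth calculi $\Omega,\Omega'$, the map $\CD(\Omega)\to\CL(\Omega,\Omega')$ is injective, and $\CL(\Omega,\Omega')$ is faithfully flat as a right $\CD(\Omega)$-module. Every flat connection embeds in one that underlies an \'etale bimodule.
\end{proposition}
\begin{proof}
Given $E$, the dg bimodule $N=\tau((\Omega\ot_BE)\ot_k\Omega')$ is admissible by Lemma~\ref{lem:depth}(3) and (4). Morphisms from $N$ to an \'etale $M$ are maps of connections $E\to M^0$. Hence $\CL(\Omega,\Omega')\ot_{\CD(\Omega)}E\cong N_\infty^0$. This is exact in $E$, and it contains $E\subseteq N^0$.
\end{proof}

\subsection{The Hopf algebroid structure}

Acting on $1\ot1$ in the tensor product of the two regular modules defines
\[\Delta:\CL(\Omega,\Omega'')\to\CL(\Omega,\Omega')\di_{B'}\CL(\Omega',\Omega'').\]
By naturality, $X\cdot(m\ot n)=X_{(1)}m\ot X_{(2)}n$ on every tensor product. Hence these maps are coassociative and multiplicative. We put $\CL(\Omega)=\CL(\Omega,\Omega)$.

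\begin{theorem}\label{thm:hopf}
The formulae \eqref{galois} define bijections
\begin{align*}
\lambda&:\CL(\Omega,\Omega'')\ot_{\overline{B''}}\CL(\Omega',\Omega'')\to\CL(\Omega,\Omega')\di_{B'}\CL(\Omega',\Omega''),\\
\mu&:\CL(\Omega,\Omega'')\ot_{B}\CL(\Omega,\Omega')\to\CL(\Omega,\Omega')\di_{B'}\CL(\Omega',\Omega'').
\end{align*}
In particular, $\CL(\Omega)$ is a Hopf algebroid over $B$, faithfully flat over $B\ot\BB$ on both sides.
\end{theorem}
\begin{proof}
For a $(B,B')$-bimodule $X$ and $N,Q$ as in Lemma~\ref{lem:closed}, that lemma and \eqref{free} give
\[\Hom(\BL(X)\ot_{\Omega'}N,Q)\cong\Hom(\BL(X),\uHom_{-\Omega''}(N,Q))\cong\Hom_{B,B''}(X\ot_{B'}N^0,Q^0).\]
So the canonical morphism is an isomorphism
\begin{equation}\label{fusion}\BL(X\ot_{B'}N^0)\cong\BL(X)\ot_{\Omega'}N.\end{equation}
For $X=B\ot B'$ and $N^0=\CL(\Omega',\Omega'')$, its degree zero part is $\lambda$. The mirror argument gives $\mu$. Finally, $\CE(\Omega,\Omega)$ is monoidal with unit $\Omega$, compatibly with $M\mapsto M^0$. So $\CL(\Omega)$ is a bialgebroid by Section~\ref{secpreH}.
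\end{proof}

\begin{remark}
For the de Rham calculus of $k[x^1,\dots,x^n]$, write $\nabla m=\sum_j(\partial_jm)\extd x^j$. Then $[\partial_j,\bar x^i]=\delta^i_j$, while $[\partial_j,x^i]$ is an invertible `Jacobian matrix' that moves $\extd x^i$ from the left to the right. The iterated commutators of the $\partial_j$ with $x^i$ are noncommuting coordinates for jets of local diffeomorphisms. Setting $x^i=\bar x^i$ gives the Weyl algebra.
\end{remark}

\section{Frame bundles and cotwists}

In this section, we compare an arbitrary smooth calculus with the model $\Lambda$. We identify $\hat\Lambda$ with the Grassmann algebra on $e^0=\theta,e^1,\dots,e^n$.

\subsection{The universal affine quantum group}

By Theorem~\ref{thm:hopf}, $H_n=\CL(\Lambda)$ is a Hopf algebra with bijective antipode. To present it, write
\[e^im=\sum_j(\sigma^i_jm)e^j,\qquad me^i=\sum_je^j(\pi^i_jm),\qquad\nabla m=\sum_j(\partial_jm)e^j\]
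for $m\in M^0$ and $M\in\CE(\Lambda,\Lambda)$. The axioms for $M$ say that $H_n$ is generated by the $\sigma^i_j,\pi^i_j,\partial_j$ with the following relations. The $n+1$ elements $\sum_j\sigma^i_j\ot e^j$ and $\sum_j\partial_j\ot e^j$ of $H_n\ot\Lambda$ anticommute and have square zero, the same holds for the $n$ elements $\sum_j\pi^i_j\ot e^j$, and $\sum_j\pi^j_l\sigma^i_j=\delta^i_l=\sum_j\sigma^j_l\pi^i_j$. The coproduct is determined by
\begin{equation}\label{aff}\Delta\sigma^i_j=\sum_l\sigma^i_l\ot\sigma^l_j,\qquad\Delta\partial_j=1\ot\partial_j+\sum_i\partial_i\ot\sigma^i_j.\end{equation}
Thus $H_n$ is an affine version of Manin's Hopf algebra \cite{Man} of the polynomial ring $S=k[\partial_1,\dots,\partial_n]$. Its commutative quotient is the coordinate algebra of the affine group.

\begin{lemma}\label{lem:frame}
Let $\Omega$ be a smooth curved calculus of dimension $n$. Then $P=\CL(\Omega,\Lambda)$ is a principal $H_n$-bundle over $B$. The algebras $\Lambda\subset\hat\Lambda$ are graded left $H_n$-comodule algebras, and there is an isomorphism $\rho:\hat\Omega\to F_P(\hat\Lambda)$ of graded algebras over $B$ which takes $\Omega$ onto $F_P(\Lambda)$.
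\end{lemma}
\begin{proof}
The coaction on $P$ is $\Delta$. It is Galois by the bijectivity of $\mu$ for the triple $(\Omega,\Lambda,\Lambda)$, and faithfully flat by Theorem~\ref{thm:flat}. If $p$ is coinvariant, then $\mu(p\ot1)=\mu(1\ot p)$, so $p\in B$ by faithful flatness.

On $M=M^0\ot\Lambda$ in $\CE(\Omega,\Lambda)$, the action of $\xi\in\Omega$ and the map $\nabla$ are right $\Lambda$-linear and natural in $M$. They are therefore given by left multiplication by elements $\rho(\xi)$ and $\alpha=\sum_j\partial_j\ot e^j$ of $P\ot\Lambda$. These satisfy $[\alpha,\rho(\xi)]=\rho(\extd\xi)$ and $\alpha^2=\rho(h)$. So $\rho(\theta)=1\ot e^0+\alpha$ extends $\rho$ to an algebra map $\hat\Omega\to P\ot\hat\Lambda$. Let $\rho_\Lambda$ denote this map in the case $\Omega=\Lambda$. Computing the actions of $\xi$ and $\nabla$ on a tensor product $M\ot_\Lambda N$ gives
\[(\Delta\ot\id)\rho=(\id\ot\rho_\Lambda)\rho,\]
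and the unit object shows that $\rho_\Lambda$ is counital. Hence $\rho_\Lambda$ is a coaction, and $\rho$ takes values in $F_P(\hat\Lambda)$.

The composite $\Omega\ot_BP\to F_P(\Lambda)\ot_BP\cong P\ot\Lambda$ is the product $\Omega\ot_B\BL^0\to\BL$, which is bijective. So $\Omega\cong F_P(\Lambda)$ by faithful flatness. The claim for $\hat\Omega$ follows, since $\hat\Lambda/\Lambda\cong\Lambda\sh1$ as comodules, $\hat\Omega/\Omega\cong\Omega\sh1$, and $F_P$ is exact.
\end{proof}

We call $P$ the {\em frame bundle} of $\Omega$. If $h=0$, then the $\partial_j\in P$ commute and transform as in \eqref{aff}. So they define a comodule algebra map $S\to P$. It is injective by the mirror image of Proposition~\ref{prop:D}, since $S$-modules are the flat right connections for $\Lambda$.

\subsection{Classification of smooth calculi}

\begin{lemma}\label{lem:functor}
Let $F$ be an exact monoidal functor from finite-dimensional left $H_n$-comodules to $B$-bimodules. Then $\Omega=F(\Lambda)$ is a smooth curved calculus of dimension $n$, canonically up to equivalence, with $\hat\Omega=F(\hat\Lambda)$.
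\end{lemma}
\begin{proof}
The products and pairings of $\Lambda$ are colinear. Since $F$ preserves duals, invertible objects and exact sequences, $F(\Lambda)$ satisfies the conditions of Definition~\ref{def:smooth}. The odd derivation $\partial/\partial e^0$ of $\hat\Lambda$ is colinear, and its kernel and image are both $\Lambda$. It induces a derivation $\iota$ of $F(\hat\Lambda)$ whose kernel and image are both $\Omega$. Choose $\theta$ of degree one with $\iota\theta=1$, which is unique up to $\Omega^1$. The identity $z=\iota(\theta z)+\theta\iota(z)$ gives $F(\hat\Lambda)=\Omega\oplus\theta\Omega$. Finally, $\iota$ kills $\theta^2$ and $[\theta,\Omega]$, so $h=\theta^2$ and $\extd=[\theta,\ ]$ define a curved calculus.
\end{proof}

\begin{theorem}\label{thm:frame}
For any algebra $B$, the assignments $\Omega\mapsto\CL(\Omega,\Lambda)$ and $P\mapsto F_P(\Lambda)$ are inverse bijections between equivalence classes of smooth curved calculi of dimension $n$ on $B$ and isomorphism classes of principal $H_n$-bundles over $B$. Smooth calculi, up to isomorphism, correspond to principal bundles $P$ equipped with a comodule algebra map $S\to P$.
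\end{theorem}
\begin{proof}
A substitution $\theta\mapsto\theta+\beta$ is matched by $\nabla\mapsto\nabla+\beta$ on \'etale bimodules, so it does not change the frame bundle. Lemma~\ref{lem:frame} shows that $\Omega$ is recovered from its frame bundle.

Conversely, let $Q$ be a principal bundle, $\Omega=F_Q(\Lambda)\subseteq Q\ot\Lambda$ and $P=\CL(\Omega,\Lambda)$. The element $\theta$ of Lemma~\ref{lem:functor} has the form $1\ot e^0+\alpha$ with $\alpha\in Q\ot\Lambda^1$. Let $\nabla$ be left multiplication by $\alpha$ on $M=Q\ot\Lambda$. Then $M$ is a dg bimodule over $(\Omega,\Lambda)$, and it is \'etale by \eqref{assoc}. Right multiplications by $Q$ are endomorphisms of $M$, so the action of $P$ on $M^0=Q$ is through a map of $B$-rings $f:P\to Q$. Because $\Omega$ and $\theta$ lie in the cotensor product, the coaction of $Q$ defines a morphism
\[M\to M\ot_\Lambda(H_n\ot\Lambda)=Q\ot H_n\ot\Lambda\]
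in $\CE(\Omega,\Lambda)$. This morphism is $P$-linear in degree zero, which says that $f$ is colinear. Hence $f$ is an isomorphism.

For the last statement, an element $\theta=1\ot e^0+\sum_j\partial_j\ot e^j$ lies in $F_P(\hat\Lambda)$ exactly when the $\partial_j\in P$ transform as in \eqref{aff}. It has square zero exactly when they commute.
\end{proof}

Next, define an {\em $n$-dimensional chart} for a calculus $\Omega$ on $B$ to consist of the following data. We have an algebra $C\supseteq B$, faithfully flat over $B$ on both sides, with commuting derivations $D_1,\dots,D_n$ and central elements $x^1,\dots,x^n$ such that $D_jx^i=\delta^i_j$. We give $C\ot\Lambda$ the differential $\extd(f\ot z)=\sum_jD_j(f)\ot e^jz$, so that $e^i=\extd x^i$. Finally, we have a map of differential graded algebras $\Omega\to C\ot\Lambda$, extending $B\subseteq C$, which induces bijections
\begin{equation}\label{chart}\Omega\ot_BC\cong C\ot\Lambda\cong C\ot_B\Omega.\end{equation}

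\begin{theorem}\label{thm:chart}
A calculus has an $n$-dimensional chart if and only if it is smooth of dimension $n$.
\end{theorem}
\begin{proof}
If $\Omega$ is smooth with frame bundle $P$, take $C=P[x^1,\dots,x^n]$ and $D_j=[\partial_j,\ ]+\partial/\partial x^j$. The map $\rho$ commutes with the differentials because $\rho(\extd\xi)=[\alpha,\rho(\xi)]$, and \eqref{chart} follows from \eqref{assoc}.

Conversely, suppose that a chart is given. Then $\Omega^p=0$ for $p>n$. The $C$-module $\Omega^p\ot_BC$ is free of finite rank, so $\Omega^p$ is finitely presented as a right $B$-module by faithful flatness. The functor $C\ot_B\Omega^p\ot_B-\cong\Lambda^p\ot C\ot_B-$ is exact, so $\Omega^p$ is also right flat. Hence it is finitely generated projective on the right, and likewise on the left. Iterating \eqref{chart} gives $C\ot_B{\rm Bar}_j(\Omega)\cong C\ot{\rm Bar}_j(\Lambda)$, which proves the Koszul property. For the dual $(\Omega^q)^\sharp=\Hom_{-B}(\Omega^q,B)$ we have
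\[C\ot_B(\Omega^q)^\sharp\cong\Hom_{-C}(\Omega^q\ot_BC,C)\cong C\ot(\Lambda^q)^*.\]
Under these identifications, $C\ot_B-$ takes the canonical maps
\[\omega^\sharp\ot_B\omega\to B,\qquad B\to\omega\ot_B\omega^\sharp,\qquad\Omega^p\to\omega\ot_B(\Omega^{n-p})^\sharp\]
to the corresponding maps for $\Lambda$, tensored with $C$. So they are bijective. Together with the mirror argument, this proves Poincar\'e duality.
\end{proof}

\subsection{Every smooth calculus is a cotwist}

For the frame bundle $P$, the map $\Delta:P\to\CL(\Omega)\di_BP$ is a multiplicative coaction which commutes with that of $H_n$. As $\CL(\Omega)$ is flat, it makes each $F_P(V)$ a left $\CL(\Omega)$-comodule. In particular, $\Omega$ and $\hat\Omega$ are $\CL(\Omega)$-comodule algebras.

\begin{proposition}\label{prop:comod}
The functor $F_P:{}^{H_n}\CM\to{}^{\CL(\Omega)}\CM$ is a monoidal equivalence.
\end{proposition}
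\begin{proof}
It is monoidal because $\Delta$ is multiplicative. As a functor to left $B$-modules, $F_P$ is exact and faithful and preserves direct sums. So it has a right adjoint $G$, and it is comonadic by Beck's theorem. We must show that the induced map of comonads $F_PG\to\CL(\Omega)\di_B-$ is an isomorphism.

For finite-dimensional $V$, the module $F_P(V)$ is finitely generated projective, since $V$ has duals. As such $V$ generate, $G$ is exact and preserves direct sums. Both comonads are therefore given by tensoring with a bimodule, and it is enough to compare them on the faithfully flat module $P$. By \eqref{assoc}, $\Hom_{B-}(F_P(V),P)\cong\Hom_k(V,P)$. So $G(P)$ is the cofree comodule $H_n\ot P$, and $F_PG(P)=P\ot P$ with counit the product of $P$. The comparison map is then $p\ot q\mapsto p_{(1)}\di p_{(2)}q$. This is the bijection $\lambda$ for the triple $(\Omega,\Omega,\Lambda)$.
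\end{proof}

Taking coinvariants in this last bijection identifies $\CL(\Omega)$ with $(P\ot P)^{{\rm co}H_n}$, the Ehresmann--Schauenburg Hopf algebroid \cite{Sch98} of the frame bundle. To pass from monoidal equivalences to cocycles we need the following lemma; compare the treatment of cleft extensions in \cite{HS}.

\begin{lemma}\label{lem:cocycle}
Let $\CL$ be a left bialgebroid over $B$.
\begin{itemize}
\item[(1)] Every natural $k$-linear endomorphism $\phi$ of left comodules has the form $\phi(m)=f(m_{(-1)})m_{(0)}$, where $f=\eps\circ\phi_\CL$.
\item[(2)] Let $\gamma_{M,N}:M\ot N\to M\ot_BN$ be $k$-linear, natural in the comodules $M,N$, associative, and with unit $1\in B$. Then $\gamma$ is given by \eqref{sharp} for a left 2-cocycle $\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
The coaction $M\to\CL\di_BM$ and the maps $\CL\to\CL\di_BM$, $X\mapsto X\di m$ are comodule maps. So the coaction takes $\phi(m)$ to $\phi_\CL(m_{(-1)})\di m_{(0)}$, and applying $\eps$ gives (1).

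For (2), the same argument in the second variable gives $\gamma(m\ot n)=\phi^{n_{(-1)}}(m)\ot n_{(0)}$, where $\phi^Y(m)=(\id\ot\eps)\gamma_{M,\CL}(m\ot Y)$. Applying (1) to $\phi^Y$ gives \eqref{sharp} with $\Gamma(X,Y)=\eps(X*Y)$, where $*$ is $\gamma_{\CL,\CL}$ followed by the product $\CL\ot_B\CL\to\CL$. Left and right multiplications by $\bar b$ are comodule endomorphisms of $\CL$, so $\Gamma$ is $\BB$-balanced and $\Gamma(\bar bX,Y)=\Gamma(X,Y)b$. The product of $\CL$ and the source map are comodule maps, so $*$ is associative with unit $1$. Since $X*Y=\Gamma(X_{(1)},Y_{(1)})X_{(2)}Y_{(2)}$, applying $\eps$ to the associative and unit laws for $*$ gives the cocycle axioms.
\end{proof}

\begin{theorem}\label{thm:cotwist}
Let $\Omega,\Omega'$ be smooth calculi of dimension $n$ on algebras $B,B'$ of the same infinite dimension over $k$. Then there is an invertible left 2-cocycle $\Gamma$ on $\CL(\Omega)$ with compatible isomorphisms
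\[B^\Gamma\cong B',\qquad\Omega^\Gamma\cong\Omega',\qquad\hat\Omega^\Gamma\cong\hat\Omega',\qquad\CL(\Omega)^\Gamma\cong\CL(\Omega'),\]
under which $\theta\mapsto\theta'$. Thus $\extd'$ is the cotwisted commutator with $\theta$.

In particular, a calculus on an algebra of countably infinite dimension is a cotwist, in this sense, of the de Rham calculus of $k[x^1,\dots,x^n]$ if and only if it is smooth of dimension $n$.
\end{theorem}
\begin{proof}
We first show that the frame bundles $P,P'$ are isomorphic as comodules. If $V\neq0$ is a finite-dimensional comodule, then $\dim_kF_P(V)=\dim_kB$. Indeed, $F_P(V)$ is finitely generated over $B$, and the surjection $F_P(V^*)\ot_BF_P(V)\to B$ shows that $B$ is a linear quotient of finitely many copies of $F_P(V)$. Hence every simple right comodule occurs in the socle of $P$ with multiplicity $\dim_kB$, and the same holds for $P'$. Both $P$ and $P'$ are injective and contain $S$, so they contain an injective hull of $S$ as a direct summand. The multiplicities in the socle of this summand are finite, because $S\subseteq H_n$. The two complements are therefore injective with isomorphic socles, and so they are isomorphic. This gives a colinear bijection $\Phi:P\to P'$ which is the identity on $S$.

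The map $\Phi$ induces natural linear isomorphisms $F_P(V)\cong F_{P'}(V)$, which send $1$ to $1$ and $\theta$ to $\theta'$. Use them to transport the products $F_{P'}(V)\ot F_{P'}(W)\to F_{P'}(V\ot W)$ to $F_P$. By Proposition~\ref{prop:comod}, the result is a family $\gamma$ as in Lemma~\ref{lem:cocycle}, so it comes from a left 2-cocycle $\Gamma$ on $\CL(\Omega)$. By construction, $\Phi$ identifies $B^\Gamma$ with $B'$, the cotwisted bimodule $F_P(V)$ with $F_{P'}(V)$, and $\Gamma^\#$ with the tensor structure of $F_{P'}$. So $\Gamma$ is invertible. Taking $V=\Lambda$ and $V=\hat\Lambda$ gives the claims about the calculi.

The comodule categories of $\CL(\Omega)^\Gamma$ and $\CL(\Omega')$ are now both identified with ${}^{H_n}\CM$, with the same monoidal forgetful functor $F_{P'}$. These data determine a bialgebroid $\CL$. Its coring is given by the comonad of the forgetful functor to left modules, its source and target maps by the coaction on the unit object and the coring bimodule structure, and the product $XY$ is obtained by coacting on $X\ot Y\in\CL\ot_{B'}\CL$ and applying $X\ot Y\mapsto\eps(X\eps(Y))$ to the second factor. Hence $\CL(\Omega)^\Gamma\cong\CL(\Omega')$.

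It remains to prove `only if'. For any invertible cocycle, $F_P$ followed by cotwisting is an exact monoidal functor to $B^\Gamma$-bimodules. So the cotwisted calculus is smooth by Lemma~\ref{lem:functor}.
\end{proof}

\section{Quantum jets and variational calculus}\label{secjet}

In this section, $\Omega$ is a smooth calculus of dimension $n$ on $B$, with frame bundle $P$.

\subsection{Jet bundles}

Let $\CJ^r(\Omega)\subseteq(\hat\Omega^1)^{\ot_Br}$ be the joint kernel of the adjacent products in $\hat\Omega$, with $\CJ^0(\Omega)=B$. Since $\theta^2=0$, it contains $\theta^{\ot r}$, and we define the jet prolongation by $j_r(b)=b\,\theta^{\ot r}$. This is the holonomic construction of \cite{FMW}, written in terms of $\hat\Omega$. When $\Omega^1=B\,\extd B$, the map $a\ot b\mapsto a\theta b$ presents $\CJ^1(\Omega)$ as a quotient of the pair Hopf algebroid, as in \cite{HM}. In higher order, the role of the pair Hopf algebroid is taken by the dual algebra $\CJ(\Omega)=\Hom_{\BB-}(\CL(\Omega),B)$, which acts on comodules by $f\triangleright m=f(m_{(-1)})m_{(0)}$.

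\begin{proposition}
We have $\CJ^r(\Omega)\cong F_P(\CJ^r(\Lambda))$, with exact sequences of $\CL(\Omega)$-comodules
\[0\to\Omega^r_S\to\CJ^r(\Omega)\to\CJ^{r-1}(\Omega)\to0.\]
The maps $\CJ(\Omega)\to\CJ^r(\Omega)$, $f\mapsto f\triangleright\theta^{\ot r}$ are surjective. The cocycle of Theorem~\ref{thm:cotwist} cotwists $\CJ^r(\Omega)$ to $\CJ^r(\Omega')$, with $j'_r(b)=b\cdot_\Gamma\theta^{\ot r}$.
\end{proposition}
\begin{proof}
The first claim holds because $F_P$ is exact and monoidal. The space $\CJ^r(\Lambda)$ consists of the symmetric tensors in $e^0,\dots,e^n$. Applying $\partial/\partial e^0$ to the last factor is dual to multiplication by a variable in a polynomial ring, so it maps $\CJ^r(\Lambda)$ onto $\CJ^{r-1}(\Lambda)$ with kernel $\Lambda^r_S$. Now apply $F_P$.

Put $\partial_0=1$, so that $\rho(\theta)=\sum_{j=0}^n\partial_j\ot e^j$. Under $F_P(\CJ^r(\Lambda))=\Hom^{H_n}(\CJ^r(\Lambda)^*,P)$, the element $\theta^{\ot r}$ is then an embedding whose image is the polynomials of degree at most $r$ in $S$. As $P$ is injective, every element of $\CJ^r(\Omega)$ is obtained from this one by a colinear endomorphism of $P$. Such endomorphisms act through $\CJ(\Omega)$, by Proposition~\ref{prop:comod} and Lemma~\ref{lem:cocycle}(1). Finally, $\Phi$ is the identity on $S$, so it sends $\theta^{\ot r}$ to $\theta'^{\ot r}$.
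\end{proof}

Exactness of the jet sequences as bimodules can also be obtained from \cite{FMW} or \cite{Pos}. The point here is that they are the cotwists of the classical ones.

\subsection{The variational bicomplex}

Integrals in noncommutative geometry are often twisted traces, so we fix an automorphism $\varsigma$ of $(\Omega,\extd)$, which may be the identity. An {\em integral} is a linear map $\int:\Omega^n\to k$ which vanishes on exact forms and on the {\em twisted commutators} $ab-(-1)^{|a||b|}\varsigma(b)a$. We treat one field $\phi\in B$, the case of several being the same.

Let $\BL u_i$ and $\BL v_i$, for $i\in\Z$, be copies of $\BL\in\CE(\Omega,\Omega)$ with free generators $u_i,v_i$, and define
\[\CA^{\bullet,\bullet}=T_\Omega\Big(\bigoplus_{i\in\Z}\BL u_i\oplus\BL v_i\Big).\]
The first degree is the form degree, with horizontal differential $\extd$ given by $\nabla$. The second is the number of $v$-factors. The vertical differential $\delta$ is the $\Omega$-bilinear derivation, odd for the second degree and commuting with $\extd$, with $\delta u_i=v_i$ and $\delta v_i=0$. The {\em weight} is the total number of tensor factors. We extend $\varsigma$ by $u_i\mapsto u_{i+1}$ and $v_i\mapsto v_{i+1}$. All of these maps exist by \eqref{free}.

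The algebra $\CA=\CA^{\bullet,0}$ is \'etale over $\Omega$ and plays the role of the horizontal forms on infinite jet space. Each $\phi\in B$ defines a map of differential graded algebras $j_\phi^*:\CA\to\Omega$ over $\Omega$, with $u_i\mapsto\varsigma^i(\phi)$. A {\em Lagrangian} is an element $L\in\CA^{n,0}$, and its action is $\int j^*_\phi L$. For $Q\in\CA^{0,0}$, let $\delta_Q$ be the $\Omega$-bilinear derivation of $\CA$ which commutes with $\extd$ and has $\delta_Qu_i=\varsigma^i(Q)$. In $\CA^{n,0}$ and $\CA^{n,1}$, we write $\equiv$ for equality modulo $\extd$-exact forms and twisted commutators. Working modulo commutators is standard for matrix-valued fields on a classical space \cite{OS}. The following extends the classical exactness results of Takens \cite{Tak}.

\begin{theorem}\label{thm:var}
\begin{itemize}
\item[(1)] In positive weight, $\delta$ is exact, and $\extd$ is exact in form degrees less than $n$.
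\item[(2)] For each Lagrangian $L$, there is a unique $E(L)\in\CA^{n,0}$ with $\delta L\equiv E(L)v_0$. For any integral, the derivative of the action at $\phi$ in the direction $\psi\in B$ is $\int j_\phi^*(E(L))\psi$.
\item[(3)] (Noether) We have $\delta_QL\equiv E(L)Q$. Thus $\delta_QL\equiv0$ if and only if there is a current $J\in\CA^{n-1,0}$ with $\extd J=E(L)Q$ modulo twisted commutators.
\item[(4)] In characteristic zero, $E(L)=0$ if and only if $L\equiv L_0$ for some $L_0\in\Omega^n$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) For $\delta$, we have the tensor algebra of a contractible complex. For $\extd$, the part of positive weight is a direct sum of positive tensor powers of $\BL$. By \eqref{fusion}, each has the form $\BL(X)$. By Propositions~\ref{prop:step} and~\ref{prop:reflect}, $\BL(X)$ is an increasing union of subcomplexes, where the first lies in degree $n$ and the successive quotients have the form $\tau T(C)$ or its mirror image. Since $h=0$, the complex $T(C)=Y\oplus\nabla Y$ in \eqref{T} is contractible. So $\tau T(C)$ has no cohomology below degree $n$, and neither does $\BL(X)$.

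(2) We have $\CA^{\bullet,1}=\bigoplus_i\CA\ot_\Omega\BL v_i\ot_\Omega\CA$. For $a\in\CA$ and $z\in\CA^{\bullet,1}$, there are twisted commutators of two kinds, $za\mp\varsigma(a)z$ and $az\mp\varsigma(z)a$. Modulo the first kind, the second is $az-\varsigma(az)$. Since $\varsigma$ permutes the summands simply transitively, $U=\CA^{n,1}/\!\equiv$ is the quotient of the summand $i=0$, in degree $n$, by exact forms and twisted commutators of the first kind. A linear form $t$ on $U$ is therefore the same as a closed pairing $(a,z)\mapsto t(az)$ of total degree $n$ between $\CA$ and $\BL v_0$, balanced over $\Omega$ and satisfying $t(az\xi)=\pm t(\varsigma(\xi)az)$ for $\xi\in\Omega$. This is the same as a morphism $\BL\to({}_\varsigma\CA)^\vee$, where ${}_\varsigma\CA$ is $\CA$ with the left action twisted by $\varsigma$. The target is \'etale by Lemma~\ref{lem:closed}(3). So such morphisms correspond to its elements of degree zero, that is, to arbitrary linear forms $a\mapsto t(av_0)$ on $\CA^{n,0}$.

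Thus the map $\CA^{n,0}\to U$, $a\mapsto av_0$ has a bijective transpose, and so is bijective. This defines $E(L)$. For the derivative, extend $j_\phi^*$ by $v_i\mapsto\varsigma^i(\psi)$, apply it to $\delta L\equiv E(L)v_0$, and integrate.

(3) The dg $\CA$-bimodule map $\iota_Q:\CA^{\bullet,1}\to\CA$ with $v_i\mapsto\varsigma^i(Q)$ commutes with $\varsigma$, so it preserves $\equiv$. Now use $\delta_Q=\iota_Q\delta$.

(4) The map $\delta$ preserves $\equiv$ and kills $\Omega$, which gives `if'. Conversely, let $L_m$ be the part of $L$ of weight $m$. By uniqueness in (2), $E(L)=0$ implies $E(L_m)=0$. Taking $Q=u_0$ in (3) gives $mL_m\equiv0$.
\end{proof}

We end with the case $n=1$, where $H_1=k\langle\sigma^{\pm1},\partial\rangle$ and the constructions can be written down by hand.

\begin{example}
(i) Let $B=k[y]$, with $\Omega^1=B\,\extd y$, $\Omega^2=0$ and $(\extd y)y=(qy+c)\extd y$, where $q\neq0$. This family contains the ordinary, Jackson and finite-difference calculi. The frame bundle is generated by $y,\sigma^{\pm1},\partial$ with
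\[\sigma y=(qy+c)\sigma,\qquad[\partial,y]=\sigma,\]
and $\rho(\extd y)=\sigma\ot e^1$. So on $P$, the difference operator of the calculus becomes the derivation $[\partial,\ ]$. Moving $y$ to the left identifies $P$ with $k[y]\ot H_1$ as a comodule, for all $q$ and $c$. We can take this identification as $\Phi$ in Theorem~\ref{thm:cotwist}, which exhibits the whole family as cotwists of the case $q=1$, $c=0$.

(ii) Let $B$ be the functions on $\Z/N\Z$, over a field of characteristic other than $2$, and let $(\varsigma\phi)(i)=\phi(i+1)$. Take $\Omega^1=B\epsilon$ with $\epsilon\phi=\varsigma(\phi)\epsilon$, $\varsigma(\epsilon)=\epsilon$ and $\extd\phi=(\varsigma\phi-\phi)\epsilon$. Then $\int\phi\epsilon=\sum_i\phi(i)$ is an integral. Define $a,b\in\CA^{0,0}$ by $\extd u_0=a\epsilon=\epsilon b$, and let $L=\frac12a^2\epsilon$. Then
\[\delta L=\tfrac12\big(a\,\extd v_0+(\extd v_0)b\big)\equiv\tfrac12\big(a+\varsigma(b)\big)\extd v_0,\qquad E(L)=-\tfrac12\extd\big(a+\varsigma(b)\big).\]
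Hence $j_\phi^*E(L)=-(\varsigma^2\phi-2\varsigma\phi+\phi)\epsilon$, whose vanishing is the usual free field equation on the lattice.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} E.J. Beggs and T. Brzezi\'nski, Noncommutative differential operators, Sobolev spaces and the centre of a category, J. Pure Appl. Algebra 218 (2014).

\bibitem{BM} E.J. Beggs and S. Majid, {\em Quantum Riemannian Geometry}, Grundlehren Math. Wiss. 355, Springer (2020).

\bibitem{Bic} J. Bichon, Hopf--Galois objects and cogroupoids, Rev. Un. Mat. Argentina 55 (2014).

\bibitem{BS} T. Brzezi\'nski and A. Sitarz, Smooth geometry of the noncommutative pillow, cones and lens spaces, J. Noncommut. Geom. 11 (2017).

\bibitem{CM} A. Connes and H. Moscovici, Differentiable cyclic cohomology and Hopf algebraic structures in transverse geometry, in Monogr. Enseign. Math. 38 (2001).

\bibitem{FMW} K.J. Flood, M. Mantegazza and H. Winther, Jet functors in noncommutative geometry, arXiv:2204.12401.

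\bibitem{Gho} A. Ghobadi, Hopf algebroids, bimodule connections and noncommutative geometry, arXiv:2001.08673.

\bibitem{HM} X. Han and S. Majid, Quantum jet Hopf algebroids by cotwist, arXiv preprint (2025).

\bibitem{HS} X. Han and P. Schauenburg, Cleft extensions for Hopf algebroids without antipodes, arXiv:2608.14064.

\bibitem{HNU} H. Huang, V.C. Nguyen, C. Ure, K.B. Vashaw, P. Veerapen and X. Wang, Twisting Manin's universal quantum groups and comodule algebras, Adv. Math. 445 (2024).

\bibitem{Ma99} S. Majid, Quantum and braided group Riemannian geometry, J. Geom. Phys. 30 (1999).

\bibitem{Ma26} S. Majid, Algebraic approach to quantum gravity IV: applications, arXiv:2604.06118.

\bibitem{MS1} S. Majid and F. Sim\~ao, Quantum jet bundles, Lett. Math. Phys. 113 (2023).

\bibitem{MS2} S. Majid and F. Sim\~ao, Quantum variational calculus on a lattice, arXiv preprint (2025).

\bibitem{Man} Yu.I. Manin, {\em Quantum Groups and Noncommutative Geometry}, CRM, Montr\'eal (1988).

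\bibitem{OS} P.J. Olver and V.V. Sokolov, Integrable evolution equations on associative algebras, Comm. Math. Phys. 193 (1998).

\bibitem{Pos} L. Positselski, {\em Relative Nonhomogeneous Koszul Duality}, Frontiers in Mathematics, Birkh\"auser (2021).

\bibitem{RV} T. Raedschelders and M. Van den Bergh, The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary, Adv. Math. 305 (2017).

\bibitem{Sch98} P. Schauenburg, Bialgebras over noncommutative rings and a structure theorem for Hopf bimodules, Appl. Categ. Structures 6 (1998).

\bibitem{Sch04} P. Schauenburg, Hopf--Galois and bi-Galois extensions, in Fields Inst. Commun. 43 (2004).

\bibitem{Schn} H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, Israel J. Math. 72 (1990).

\bibitem{Tak} F. Takens, A global version of the inverse problem of the calculus of variations, J. Differential Geom. 14 (1979).

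\end{thebibliography}

\end{document}
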